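\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmrest}{Theorem \ref{thm:main} \normalfont(restated)}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PTrank}{\textup{PT-rank}}
\newcommand{\SOS}{\mathrm{SoS}}
\newcommand{\Lsm}{\mathcal{L}_{\mathsf{sm}}}
\newcommand{\VNCone}{\mathsf{VNC^1}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}

\title{A Short Proof that Partial Transpose Rank Lower Bounds\\
Imply Formula Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

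\begin{document}
\maketitle

\begin{abstract}
The \emph{partial transpose rank} (PT-rank) of an $n^d\times n^d$ matrix $M$ is
the least number of terms in a decomposition of $M$ into matrices that each
have a partial transpose of rank one. Rossman and Zhu~\cite{RZ} showed that an
associated polynomial $\wt Q_M$ requires set-multilinear formulas of size
$\PTrank(M)/n^{d-\log d+1}$, and deduced that strong multiquadratic
sum-of-squares lower bounds imply $\VNCone\ne\VNP$. In this paper, we give a
one-page proof of their theorem. We expand the formula into products of
logarithmically many factors, and split each product into rank-one pieces by
coloring its factors with two colors. The proof works over every field and
improves the bound by a factor of at least $n$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Algebraic complexity theory asks how many arithmetic operations it takes to
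compute a polynomial. In Valiant's framework~\cite{Val}, the statement
$\VNCone\ne\VNP$ says that some explicit family of polynomials has no formulas
of polynomial size. One line of research reduces such statements to lower bounds
on rank-like quantities. Raz~\cite{Raz} did this for formulas, using tensor rank.
Hrube\v{s}, Wigderson and Yehudayoff~\cite{HWY} did it for non-commutative
circuits, using sums of squares of bilinear forms.

\subsection{Multiquadratic sum-of-squares and partial transpose rank}

Rossman and Zhu~\cite{RZ} attach two polynomials to an $n^d\times n^d$ matrix $M$:
\begin{align*}
  Q_M &:= \sum_{\vec i,\vec j\in[n]^d} M_{\vec i,\vec j}\;
     X^{(1)}_{i_1}X^{(1)}_{j_1}\cdots X^{(d)}_{i_d}X^{(d)}_{j_d},\\
  \wt Q_M &:= \sum_{\vec i,\vec j\in[n]^d} M_{\vec i,\vec j}\;
     \wt X^{(0)}_{i_1}\wt X^{(1)}_{j_1,i_2}\cdots
     \wt X^{(d-1)}_{j_{d-1},i_d}\wt X^{(d)}_{j_d}.
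\end{align*}
Let $\SOS(Q_M)$ be the least number of $d$-multilinear forms whose squares add
up to $Q_M$, and let $\Lsm(\wt Q_M)$ be the set-multilinear formula size of
$\wt Q_M$. They link these two quantities through the PT-rank of $M$
(Definition~\ref{df:pt}). Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.5]{RZ}}]\label{thm:RZ}
Over any field, every $n^d\times n^d$ matrix $M$ satisfies
$\Lsm(\wt Q_M)\ge\PTrank(M)/n^{d-\log d+1}$.
\end{thm}

\subsection{Set-multilinear products and the main theorem}

We give a short, self-contained proof of Theorem~\ref{thm:RZ}, in a slightly
stronger form.

\begin{thm}[Main theorem]\label{thm:main}
Over any field, every $n^d\times n^d$ matrix $M$ satisfies
$\Lsm(\wt Q_M)\ge\PTrank(M)/n^{d-\log(d+1)}$.
\end{thm}

The proof has two steps. A formula of size $s$ for $\wt Q_M$ expands into at
most $s$ products, each with at least $1+\log(d+1)$ factors
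(Lemma~\ref{la:expand}). The matrix of a product with $m$ factors has PT-rank at
most $n^{d+1-m}$ (Lemma~\ref{la:product}).

As in \cite{RZ}, known simulations carry the bound over to general formulas.
Call a sequence of matrices $M$ \emph{explicit} if the sequence $\wt Q_M$ lies
in $\VNP$.

\begin{cor}[{cf.\ \cite[Theorem 1.3 and Corollary 1.6]{RZ}}]\label{cor:main}
Let $\omega(1)\le d(n)\le O(\frac{\log n}{\log\log n})$, and let $M$ be a
sequence of $n^d\times n^d$ matrices. Assume that either
\begin{enumerate}
\item[\textup{(a)}] $\PTrank(M)\ge n^{d-o(\log d)}$, or
\item[\textup{(b)}] $\SOS(Q_M)\ge n^{d-o(\log d)}$, and the field has
characteristic $\ne2$ and is finite or algebraically closed.
\end{enumerate}
Then every arithmetic formula for $\wt Q_M$ has size at least
$n^{(1-o(1))\log d}$. If $M$ is explicit, it follows that $\VNCone\ne\VNP$.
\end{cor}

\subsection{Related work}\label{sec:related}

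The only earlier proof of Theorem~\ref{thm:RZ} that we know of is the original
one. It chooses partial transposes gate by gate during an induction on the
formula. A subformula sees only some of the blocks of variables, so that
induction deals with tensors over arbitrary subgraphs of a path. It uses an
auxiliary measure $\rho$, defined as a maximum over boundary conditions of a
minimum over decompositions of a sum of relative ranks. It must then show that
$\rho$ is subadditive and shrinks under tensor products.\footnote{Statement
numbers refer to the arXiv version of \cite{RZ}. The shrinkage step there
(Lemma~5.8) is too strong as stated. It claims
$\rho(A\otimes B)\le n^{-k}\min\{\rho(A),\rho(B)\}$ when the two subgraphs share
$k$ vertices. A tensor with a single nonzero entry, over a graph with $e$ edges,
has $\rho=n^{-e}$. Splitting a three-edge path into its middle edge and its two
outer edges would thus give $n^{-3}\le n^{-4}$. The cause is a missing factor
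$1/2$ in the exponent of Lemma~5.5. Our proof shows that Theorem~\ref{thm:RZ}
nevertheless holds exactly as stated.}

We keep Rossman and Zhu's idea of fitting the partial transpose to each summand,
but we make the choice only after the formula has been expanded. Every summand
is then a full $n^d\times n^d$ matrix, and we can write down its decomposition
directly. No auxiliary measure, relative rank or boundary condition is needed.

Lemma~\ref{la:expand} is a variant of the product lemma of Hrube\v{s} and
Yehudayoff~\cite{HY}, and we claim no novelty for it. A set-multilinear version
with $\log_3 d$ factors appears in \cite[Lemma 9]{KS}. We need base $2$, so we
include a proof. The plan of expanding into products and saving a factor $n$ for
each factor was used by Chillara, Kumar, Saptharishi and Vinay~\cite{CKSV} to
simplify Raz's theorem on tensor rank. Our contribution is
Lemma~\ref{la:product}, which makes this plan work for PT-rank. The coloring in
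its proof is the familiar two-coloring of a spanning tree.

Proofs of $\VP\ne\VNP$ have recently been announced (see the discussion in
\cite{She}). We neither use nor assess them. Theorem~\ref{thm:main} is an
unconditional inequality about each individual matrix.

\subsection{Outline of the paper}

We fix notation in \S\ref{sec:prelims} and recall PT-rank in \S\ref{sec:pt},
where two examples preview the argument. We prove the main theorem in
\S\ref{sec:proof} and derive Corollary~\ref{cor:main} in \S\ref{sec:cor}. Only
that last section relies on cited results.

\section{Preliminaries}\label{sec:prelims}

Let $n,d$ be positive integers and let $\F$ be any field. We write
$[n]=\{1,\dots,n\}$ and take logarithms to base $2$. The indicator of a
condition is written $\one[\cdot]$.

\subsection{Set-multilinear formula size}

For $0\le k\le d$, \emph{block $k$} consists of the variables $\wt X^{(k)}$.
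Blocks $0$ and $d$ have $n$ variables each, and the others have $n^2$. Let
$S\subseteq\{0,\dots,d\}$ be nonempty. A polynomial is \emph{set-multilinear on
$S$} if each of its monomials is a product of $|S|$ variables, one from each
block in $S$.

\begin{df}[Products]
A \emph{product on $S$ with $m$ factors} is an expression $f_1\cdots f_m$, where
$S_1,\dots,S_m$ partition $S$ into nonempty parts and each $f_t$ is
set-multilinear on $S_t$.
\end{df}

\begin{df}[Set-multilinear formula size \cite{RZ}]\label{df:size}
Let $f$ be set-multilinear on $S$. For $|S|=1$, put $\Lsm(f):=\one[f\ne0]$. For
$|S|\ge2$, let $\Lsm(f)$ be the minimum of $\sum_t(\Lsm(g_t)+\Lsm(h_t))$ over
all ways of writing $f=\sum_t g_th_t$ as a sum of products on $S$ with two
factors.
\end{df}

This counts the leaves of a smallest set-multilinear formula for $f$, where a
leaf may hold any linear form in one block. Requiring leaves to be single
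variables can only increase the size.

\subsection{$n^d\times n^d$ matrices and their polynomials}

We view an $n^d\times n^d$ matrix $N$ as a function $N_{\vec i,\vec j}$ of the
$2d$ \emph{indices} $i_1,j_1,\dots,i_d,j_d$, each ranging over $[n]$. The
definition of $\wt Q_N$ distributes these among the blocks:
\[
  \underbrace{i_1}_{0}\quad\underbrace{j_1\ \ i_2}_{1}\quad
  \underbrace{j_2\ \ i_3}_{2}\quad\cdots\quad
  \underbrace{j_{d-1}\ \ i_d}_{d-1}\quad\underbrace{j_d}_{d}.
\]
Thus \emph{$i_k$ belongs to block $k-1$ and $j_k$ belongs to block $k$}.

The map $N\mapsto\wt Q_N$ is a linear bijection from matrices to polynomials
that are set-multilinear on $\{0,\dots,d\}$. If $\wt Q_N=f_1\cdots f_m$ is a
product with parts $S_1,\dots,S_m$, then comparing coefficients gives
\begin{equation}\label{eq:factor}
  N_{\vec i,\vec j}=\varphi_1\cdots\varphi_m,
\end{equation}
where $\varphi_t$, the coefficient function of $f_t$, depends only on the
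indices belonging to blocks in $S_t$.

\section{Partial transpose rank}\label{sec:pt}

\begin{df}[Partial transpose rank \cite{RZ}]\label{df:pt}
For $\kappa\subseteq[d]$, the \emph{partial transpose} $P^{\top_\kappa}$ of an
$n^d\times n^d$ matrix $P$ is obtained by exchanging $i_k$ with $j_k$ for every
$k\in\kappa$. Call $P$ \emph{PT-basic} if some $P^{\top_\kappa}$ has rank one.
Then $\PTrank(M)$ is the least $r$ such that $M$ is a sum of $r$ PT-basic
matrices.
\end{df}

PT-rank is subadditive by definition. We will recognize PT-basic matrices as
follows.

\begin{la}\label{la:basic}
Color the indices red and blue so that $i_k$ and $j_k$ have opposite colors for
every $k\in[d]$. If $P_{\vec i,\vec j}=u\cdot v$, where $u$ depends only on the
red indices and $v$ only on the blue ones, then $P$ is PT-basic or zero.
\end{la}

\begin{proof}
Let $\kappa=\{k: j_k\text{ is red}\}$. The red indices select the row of
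$P^{\top_\kappa}$ and the blue indices select the column. So $P^{\top_\kappa}$
is the outer product of $u$ and $v$.
\end{proof}

The two examples below have $d=3$. Each shows one move of the proof.

\begin{ex}[Alternating colors]
A product with parts $\{0\},\{1\},\{2\},\{3\}$ has entries
\[
  \alpha(i_1)\,\beta(j_1,i_2)\,\gamma(j_2,i_3)\,\delta(j_3)
  =\underbrace{\alpha(i_1)\,\gamma(j_2,i_3)}_{\text{red}}\cdot
   \underbrace{\beta(j_1,i_2)\,\delta(j_3)}_{\text{blue}},
\]
so its matrix has PT-rank at most $1$.
\end{ex}

\begin{ex}[Fixing an index]
For the parts $\{0,3\},\{1\},\{2\}$, no coloring of the factors separates all
three pairs $i_k,j_k$. But once the value of $j_3$ is fixed, we may give it
either color:
\[
  \alpha(i_1,j_3)\,\beta(j_1,i_2)\,\gamma(j_2,i_3)
  =\sum_{c\in[n]}\underbrace{\alpha(i_1,c)\,\gamma(j_2,i_3)}_{\text{red}}\cdot
   \underbrace{\beta(j_1,i_2)\,\one[j_3=c]}_{\text{blue}}.
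\]
So this matrix has PT-rank at most $n$.
\end{ex}

\section{Set-multilinear formula lower bounds from PT-rank}\label{sec:proof}

This section proves:

\begin{thmrest}
Over any field, every $n^d\times n^d$ matrix $M$ satisfies
\[
  \PTrank(M)\le\Lsm(\wt Q_M)\cdot n^{d-\log(d+1)}.
\]
\end{thmrest}

\subsection{Small formulas are short sums of long products}

\begin{la}\label{la:expand}
If $f$ is set-multilinear on $S$, then $f$ is a sum of at most $\Lsm(f)$
products on $S$, each with at least $1+\log|S|$ factors.
\end{la}

\begin{proof}
We use induction on $|S|$. If $|S|=1$, then $f$ is the empty sum or a product
with one factor. Otherwise, take a decomposition $f=\sum_t g_th_t$ attaining the
minimum in Definition~\ref{df:size}, with the factors named so that $g_t$ is on
at least $|S|/2$ blocks. By induction, $g_t$ is a sum of at most $\Lsm(g_t)$
products, each with at least $1+\log(|S|/2)=\log|S|$ factors. Append $h_t$ to
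each of them as one more factor. Summing over $t$ gives at most
$\sum_t\Lsm(g_t)\le\Lsm(f)$ products.
\end{proof}

\subsection{Long products have low PT-rank}

\begin{la}\label{la:product}
If $\wt Q_N$ is a product on $\{0,\dots,d\}$ with $m$ factors, then
$\PTrank(N)\le n^{d+1-m}$.
\end{la}

\begin{proof}
Order the parts $S_1,\dots,S_m$ by their least elements $0=k_1<\dots<k_m$. Color
$S_1$ red. For $t=2,\dots,m$ in turn, block $k_t-1$ lies in an earlier part;
give $S_t$ the color (red or blue) opposite to that part. Each index takes the
color of its block. Grouping the factors in \eqref{eq:factor} by color gives
$N_{\vec i,\vec j}=u\cdot v$, where $u$ depends only on red indices and $v$ only
on blue ones. By construction, $i_k$ and $j_k$ have opposite colors for
$k\in\{k_2,\dots,k_m\}$.

Let $R=[d]\setminus\{k_2,\dots,k_m\}$, so that $|R|=d+1-m$. For $c\in[n]^R$, let
$u_c$ and $v_c$ result from $u$ and $v$ by substituting $c_k$ for $j_k$ for all
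$k\in R$. Then
\[
  N_{\vec i,\vec j}
  =\sum_{c\in[n]^R}\ u_c\cdot v_c\cdot\prod_{k\in R}\one[j_k=c_k].
\]
In each summand, an index $j_k$ with $k\in R$ occurs only in its own indicator.
Recolor it opposite to $i_k$, and absorb the indicator into $u_c$ if $j_k$ is
now red and into $v_c$ if it is now blue. Every pair $i_k,j_k$ now has opposite
colors. By Lemma~\ref{la:basic}, each of the $n^{d+1-m}$ summands is PT-basic or
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{la:expand} to $\wt Q_M$, with $S=\{0,\dots,d\}$. Since
$N\mapsto\wt Q_N$ is a linear bijection, we get $M=N_1+\dots+N_s$, where
$s\le\Lsm(\wt Q_M)$ and each $\wt Q_{N_t}$ is a product with at least
$1+\log(d+1)$ factors. By subadditivity and Lemma~\ref{la:product},
\[
  \PTrank(M)\le\sum_{t=1}^s\PTrank(N_t)
  \le\Lsm(\wt Q_M)\cdot n^{d-\log(d+1)}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:RZ} follows, because $d-\log(d+1)<d-\log d+1$.

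\section{General formula lower bounds from PT-rank and SoS complexity}
\label{sec:cor}

For completeness we derive Corollary~\ref{cor:main}, along the same route as
\cite{RZ}. We use two published results on arithmetic formulas of fan-in two.

\begin{thm}[Bshouty, Cleve and Eberly \cite{BCE}]\label{thm:BCE}
For each fixed $\eps>0$, a formula of size $s$ has an equivalent formula of size
$O(s^{1+\eps})$ and depth $O(\log s)$.
\end{thm}

\begin{thm}[Raz \cite{Raz}]\label{thm:Raz}
If a set-multilinear polynomial of degree $r$ has a formula of size $s$ and
depth $\Delta$, then it has a set-multilinear formula of size
$O((\Delta+2)^r s)$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We first show that (b) implies (a). Partial transposes of $P$ do not change
$Q_P$. So if $P$ is PT-basic, then $Q_P=gh$ for some $d$-multilinear forms
$g,h$. Each field in (b) has elements $a,b$ with $a^2+b^2=-1$, and then
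\[
  gh=\Big(\frac{g+h}{2}\Big)^2+\Big(a\,\frac{g-h}{2}\Big)^2
     +\Big(b\,\frac{g-h}{2}\Big)^2.
\]
Hence $\SOS(Q_M)\le3\,\PTrank(M)$, which gives (a).

Now assume (a), and let $s$ be the formula size of $\wt Q_M$. We need only
consider those $n$ with $s\le n^{\log d}$. For these,
$(O(\log s))^{d+1}\le2^{O(d\log\log n)}\le n^{O(1)}$. For each fixed $\eps>0$,
Theorems~\ref{thm:main}, \ref{thm:BCE} and~\ref{thm:Raz} therefore give
\[
  n^{(1-o(1))\log d}\le\Lsm(\wt Q_M)\le s^{1+\eps}\,n^{O(1)}.
\]
Since $d\to\infty$ and $\eps$ is arbitrary, $s\ge n^{(1-o(1))\log d}$. This is
superpolynomial in the number $O(dn^2)$ of variables, so
$\wt Q_M\notin\VNCone$.
\end{proof}

\end{document}
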